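\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathsf{a}}
\newcommand{\D}{\mathsf{d}}
\newcommand{\pat}{31\hbox{-}2}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{A $q$-enumeration of permutations with a given descent set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Josuat-Verg\`es found $q$-analogs of the signed identities of Euler and Roselle, and two closed
formulas counting alternating permutations by occurrences of the pattern 31-2. We extend these four
results to permutations with an arbitrary descent set and a given first entry.

The general formula is a binomial transform of polynomials that replace the partial theta sums of the
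alternating case. We show that their coefficients grow polynomially if and only if the sequence of
ascents and descents eventually has period 1 or 2. We also prove that the distribution of 31-2 is
log-concave on every descent class. In particular, the $q$-tangent and $q$-secant numbers have
log-concave coefficients.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Andr\'e \cite{An}, the Euler number $E_n$, which is the coefficient of $x^n/n!$ in
$\tan x+\sec x$, counts the \emph{alternating} permutations $\sigma(1)>\sigma(2)<\sigma(3)>\cdots$
of $\mathfrak S_n$. These form one of the $2^{n-1}$ descent classes of $\mathfrak S_n$, all of which
are counted by a determinant of MacMahon \cite{Ma}. We study these classes with respect to the
statistic $\pat(\sigma)$, the number of pairs $(i,j)$ with $i+1<j$ and
$\sigma(i+1)<\sigma(j)<\sigma(i)$.

\begin{defn}
The \emph{descent word} of $\sigma\in\mathfrak S_{m+1}$ is $w_1\cdots w_m$, where $w_i=\D$ if
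$\sigma(i)>\sigma(i+1)$ and $w_i=\A$ otherwise. For a word $w$ of length $m$, let $\beta_w(q)$ be the
sum of $q^{\pat(\sigma)}$ over the permutations with descent word $w$. Let $\beta_{w,k}(q)$ be the
same sum restricted to $\sigma(1)=k+1$, and put
\[ F_w=\sum_{k=0}^m\beta_{w,k}(q)\frac{s^k\,t^{m-k}}{k!\,(m-k)!}. \]
For alternating permutations of size $n$ we write $E_n(q)$ and $E_{n,k}(q)$.
\end{defn}

The polynomials $E_n(q)$ are the $q$-tangent and $q$-secant numbers of Han, Randrianarivony and Zeng
\cite{HRZ}, as was shown by Chebikin \cite{Ch}. Let $A_n(y,q)$ and $B_n(y,q)$ count respectively
permutations and derangements of size $n$ by weak exceedances and crossings \cite{Co}. Refining
identities of Euler and Roselle, Josuat-Verg\`es \cite{JV} proved that
\begin{equation}\label{JV12}
A_{2n+1}(-1,q)=(-1)^{n+1}E_{2n+1}(q),\qquad
B_{2n}(-\tfrac1q,q)=(-\tfrac1q)^nE_{2n}(q),
\end{equation}
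and that these signed sums vanish for positive sizes of the other parity (we take the first sign from
\cite{SZ}). He also found two closed formulas. In terms of
$\Theta_p=\sum_{i=-p}^p(-1)^iq^{p^2-i^2}$, they are
\begin{align}
E_{2n+1}(q)&=\frac1{(1-q)^{2n+1}}\sum_{p=0}^n\Big(\tbinom{2n+1}{n-p}-\tbinom{2n+1}{n-p-1}\Big)
\big((-1)^{p+1}-\Theta_{p+1}\big),\label{JV3}\\
E_{2n}(q)&=\frac1{(1-q)^{2n}}\sum_{p=0}^n\Big(\tbinom{2n}{n-p}-\tbinom{2n}{n-p-1}\Big)q^p\Theta_p.
\label{JV4}
\end{align}

These results have been developed in several directions. Shin and Zeng \cite{SZ} brought in nestings
and a second pattern, and gave a parity-independent formula. Eu, Fu, Hsu and Liao \cite{EFHL}
extended \eqref{JV12} to types B and D. Josuat-Verg\`es and Kim \cite{JK} proved \eqref{JV4}
combinatorially and added a parameter related to the triple product identity, and Kim \cite{Ki} found
another one-parameter extension. All these works rest on continued fractions for the alternating class
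or for deformations of it. Here we work with an arbitrary descent class, and keep track of the first entry.

We start with the signed identities. Let $|v|_\A$ be the number of letters $\A$ in $v$.

\begin{thm}\label{th1}
For any word $w=w_1\cdots w_m$, summing over $l_1,\dots,l_m\ge1$ and $l\ge0$, we have
\begin{align}
\sum(-1)^{|v|_\A}F_v&=(-1)^{|w|_\A}e^sF_w,
&&\text{where }v=w_1^{l_1}\cdots w_m^{l_m}\D^l,\label{sg1}\\
\sum(-\tfrac1q)^{|v|_\A}F_v&=(-\tfrac1q)^{|w|_\A}e^{-t/q}F_w,
&&\text{where }v=w_1^{l_1}\cdots w_m^{l_m}\A^l.\label{sg2}
\end{align}
\end{thm}

One recovers \eqref{JV12} by summing over alternating words $w$ and setting $s=0$.

Our main result extends \eqref{JV3} and \eqref{JV4}. It is convenient to read descent words from right
to left. Fix a sequence of letters $x=(x_1,x_2,\dots)$, and let $a_r$ and $d_r$ be the numbers of
letters $\A$ and $\D$ among $x_1,\dots,x_r$. Put $p_0=0$, and put $(q_r,p_r)=(q,-a_r)$ if $x_r=\A$ and
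$(q_r,p_r)=(1,d_r)$ if $x_r=\D$. The \emph{moments} $\mu_p$ of $x$ are defined by $\mu_0=1$ and
\begin{equation}\label{mom}
\sum_{j=0}^r\binom rj q_r^{\,j}\,\mu_{j-a_r}=0\qquad(r\ge1).
\end{equation}
The only new unknown in the $r$th equation is $\mu_{p_r}$, and its coefficient is 1. So
$\mu_p\in\mathbb Z[q]$. We write $[j]_q=\frac{1-q^j}{1-q}$ and
$K_{r,k}(j)=\sum_i\binom ki\binom{r-k}{j-i}q^i$.

\begin{thm}\label{th2}
For $w=x_r\cdots x_2x_1$ and $0\le k\le r$,
\begin{align}
\beta_{w,k}(q)&=\frac1{(1-q)^r}\sum_{j=0}^rK_{r,k}(j)\,\mu_{j-a_r},\label{main1}\\
\beta_w(q)&=\frac1{(1-q)^r}\sum_{j=0}^r\binom{r+1}{j+1}[j+1]_q\,\mu_{j-a_r}.\label{main2}
\end{align}
Explicitly, let $n=r+1$, let $S=\{i:w_i=\D\}$ be the descent set, and let $\alpha_i$ be the number of
letters $\A$ in $w_1\cdots w_{i-1}$. Then
\begin{equation}\label{det}
\beta_w(q)=\frac{(-1)^{\sum_{i\in S}(n-i)}}{(q-1)^{n-1}}\det(M_{ij})_{0\le i,j<n},\quad
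M_{ij}=\begin{cases}\binom n{j+1}[j+1]_q&\text{if }i=0,\\[2pt]
\binom{n-i}{j-\alpha_i}&\text{if }i\in S,\\[2pt]
\binom{n-i}{j-\alpha_i}q^{j-\alpha_i}&\text{otherwise.}\end{cases}
\end{equation}
\end{thm}

Like the Touchard--Riordan formula \cite{Ri}, this is a binomial transform of one fixed sequence of
polynomials, divided by a power of $1-q$. In the alternating case it gives closed formulas for a
$q$-analog of the Entringer numbers \cite{En}.

\begin{thm}\label{th3}
\begin{align*}
E_{2n+1,k}(q)&=\frac1{(1-q)^{2n}}\sum_{p=0}^n
\Big(K_{2n,k}(n+p)-q^{2p+1}K_{2n,k}(n-p-1)\Big)\Theta_p,\\
E_{2n+2,k}(q)&=\frac1{(1-q)^{2n+1}}\sum_{p=0}^n
\Big(K_{2n+1,k}(n-p)-K_{2n+1,k}(n+p+1)\Big)q^p\Theta_p.
\end{align*}
\end{thm}

What makes these formulas so simple is that $\Theta_p$ has few terms, with small coefficients. One
would like to know for which other descent classes this happens. Let $\|f\|$ be the sum of the absolute
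values of the coefficients of a Laurent polynomial $f$.

\begin{thm}\label{th4}
Let $x$ be any infinite sequence of letters. Then $\|\mu_{p_r}\|$ is bounded by a polynomial in $r$ if
and only if $x_{r+2}=x_r$ for all large $r$. If $x$ is eventually alternating, the moments are the
partial theta sums \eqref{theta}.

If $x$ is eventually periodic with least period at least $3$, there is $\varepsilon>0$ such that the
leading coefficient of $\beta_{x_r\cdots x_1}(q)$ is at least $\lfloor\varepsilon r\rfloor!$ for large $r$.
\end{thm}

In a formula such as \eqref{JV4}, with boundedly many summations and binomial coefficients whose
arguments are $O(r)$, the numerator has coefficients of at most exponential size. So the last statement
excludes any such formula for periods at least 3, for instance for the permutations whose descents are
the multiples of 3.

Finally we prove a property that is not visible on the formulas, and seems to be new already for $E_n(q)$.

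\begin{thm}\label{th5}
For all $w$ and $k$, the coefficients of $\beta_w(q)$ and of $\beta_{w,k}(q)$ form log-concave sequences
with no internal zeros. In particular $E_n(q)$ is log-concave and unimodal.
\end{thm}

Section \ref{sec2} recalls the tools we need. Theorems \ref{th1} to \ref{th5} are proved in this order
in Sections \ref{sec3} to \ref{sec7}. Section \ref{sec8} gives a second determinant for $\beta_w(q)$,
which reduces to MacMahon's at $q=1$.

\section{Conventions and preliminaries}\label{sec2}

\subsection{Permutations and codes}
The \emph{code} of $\sigma\in\mathfrak S_n$ is given by $c_i=\#\{j>i:\sigma(j)<\sigma(i)\}$. This is a
bijection onto the sequences with $0\le c_i\le n-i$, and $c_1=\sigma(1)-1$. The index $i$ is a descent
if and only if $c_i>c_{i+1}$. In that case exactly $c_i-c_{i+1}-1$ later entries lie between
$\sigma(i+1)$ and $\sigma(i)$, so
\begin{equation}\label{code}
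\pat(\sigma)=\sum_{i\text{ descent}}(c_i-c_{i+1}-1).
\end{equation}
Codes were used to study $E_n(q)$ in \cite{Ch}. They are closely related to the paths in a wedge of
\cite{JPR,Ru}, where partial theta sums also occur.

\begin{lem}\label{rec}
For a word $w$ of length $m$ and $0\le k\le m$,
\begin{align*}
\beta_{\D w,k+1}-q\beta_{\D w,k}&=\beta_{w,k},&\beta_{\D w,0}&=0,\\
\beta_{\A w,k}-\beta_{\A w,k+1}&=\beta_{w,k},&\beta_{\A w,m+1}&=0.
\end{align*}
In particular $\beta_{\A w,0}=\beta_w$.
\end{lem}

\begin{proof}
Delete the first entry of the code. By \eqref{code},
$\beta_{\D w,k}=\sum_{l<k}q^{k-1-l}\beta_{w,l}$ and $\beta_{\A w,k}=\sum_{l\ge k}\beta_{w,l}$.
\end{proof}

At $q=1$ this is the triangle of Entringer and Viennot \cite{En,Vi}. Recurrences on the first entry
were applied to vincular patterns by Claesson and Mansour \cite{CM}.

\subsection{Lorentzian polynomials}
A homogeneous polynomial $\sum b_\gamma z^\gamma$ with nonnegative coefficients is \emph{denormalized
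Lorentzian} if $\sum b_\gamma z^\gamma/\gamma!$ is Lorentzian in the sense of Br\"and\'en and Huh
\cite{BH}. We include the zero polynomial. We use only the following facts from \cite{BH}, which are
collected in \cite[Section 4]{BLP}.
\begin{itemize}
\item[(L1)] A form in two variables with nonnegative coefficients is denormalized Lorentzian if and only
if its coefficients are log-concave with no internal zeros.
\item[(L2)] A product of denormalized Lorentzian polynomials is denormalized Lorentzian.
\item[(L3)] The coefficient of a given power of one variable in a denormalized Lorentzian polynomial is
denormalized Lorentzian.
\end{itemize}

\section{Descent classes and signed enumeration}\label{sec3}

Let $\partial_\D=\partial_s-q\partial_t$ and $\partial_\A=\partial_t-\partial_s$. Lemma \ref{rec} says that
\begin{equation}\label{pde}
\partial_\D F_{\D w}=F_w,\quad F_{\D w}|_{s=0}=0,\qquad
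\partial_\A F_{\A w}=F_w,\quad F_{\A w}|_{t=0}=0.
\end{equation}
A formal power series $H$ is determined by $\partial_\D H$ and $H|_{s=0}$, since its coefficients can be
found by induction on the power of $s$. Likewise it is determined by $\partial_\A H$ and $H|_{t=0}$.

\begin{proof}[Proof of Theorem \ref{th1}]
Let $(y,\lambda)$ be $(-1,s)$ for \eqref{sg1} and $(-\frac1q,-\frac tq)$ for \eqref{sg2}. In both cases
$\partial_\D\lambda=1$ and $\partial_\A\lambda=y$. Let $G_w$ be the left-hand side. We prove
$e^{-\lambda}G_w=y^{|w|_\A}F_w$ by induction on the length of $w$. For the empty word this follows from
$F_{\D^l}=s^l/l!$ and $F_{\A^l}=t^l/l!$.

Apply \eqref{pde} to each term of $G_{\D w}$ and $G_{\A w}$, and separate the terms with $l_1=1$. This gives
\[ \partial_\D G_{\D w}=G_w+G_{\D w},\qquad \partial_\A G_{\A w}=yG_w+yG_{\A w}. \]
Hence $\partial_\D(e^{-\lambda}G_{\D w})=e^{-\lambda}G_w$ and
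$\partial_\A(e^{-\lambda}G_{\A w})=ye^{-\lambda}G_w$. Moreover $G_{\D w}$ vanishes at $s=0$ and
$G_{\A w}$ vanishes at $t=0$. Comparing with \eqref{pde} completes the induction.
\end{proof}

\begin{rem}
Let $Z_\A$ (resp.\ $Z_\D$) consist of the empty word and the alternating words that end with $\A$
(resp.\ $\D$). As $w$ runs over $Z_\A$ in \eqref{sg1}, or over $Z_\D$ in \eqref{sg2}, every word $v$
occurs exactly once. So
\[
\sum_v(-1)^{|v|_\A}F_v=e^s\sum_{w\in Z_\A}(-1)^{|w|_\A}F_w,\qquad
\sum_v(-\tfrac1q)^{|v|_\A}F_v=e^{-t/q}\sum_{w\in Z_\D}(-\tfrac1q)^{|w|_\A}F_w.
\]
These identities refine \eqref{JV12} by the first entry. Indeed, at $s=0$ only the empty word and the
words starting with $\A$ survive, and $\beta_{\A w,0}=\beta_w$. By the equidistribution in \cite{Co},
the left-hand sides become $\sum_nA_n(y,q)t^n/n!$. Adding fixed points to derangements shows that this
series equals $e^{yt}\sum_nB_n(y,q)t^n/n!$, and \eqref{JV12} follows. The cancellation in this special
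case is related to valley hopping \cite{Br,SZ}.
\end{rem}

\section{Descent classes and moments}\label{sec4}

Let $L$ be the $\mathbb Q(q)$-linear form defined by $L(z^p)=\mu_p$. The definition \eqref{mom} reads
\begin{equation}\label{Lzero}
L\big(z^{-a_r}(1+q_rz)^r\big)=0\qquad(r\ge1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}]
Put $U_{r,k}=L\big(z^{-a_r}(1+qz)^k(1+z)^{r-k}\big)$, so that $U_{0,0}=1$. If $x_r=\D$, then
$a_r=a_{r-1}$, and \eqref{Lzero} gives $U_{r,0}=0$. Since $(1+qz)-q(1+z)=1-q$, we have
\[ U_{r,k+1}-qU_{r,k}=(1-q)U_{r-1,k}. \]
If $x_r=\A$, then $a_r=a_{r-1}+1$, and \eqref{Lzero} gives $U_{r,r}=0$. Since $(1+z)-(1+qz)=(1-q)z$, we have
\[ U_{r,k}-U_{r,k+1}=(1-q)U_{r-1,k}. \]
So $U_{r,k}/(1-q)^r$ satisfies the relations of Lemma \ref{rec}, which determine $\beta_{w,k}$. As
$K_{r,k}(j)$ is the coefficient of $z^j$ in $(1+qz)^k(1+z)^{r-k}$, this proves \eqref{main1}. Formula
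\eqref{main2} follows from
\[ \sum_{k=0}^r(1+qz)^k(1+z)^{r-k}=\frac{(1+z)^{r+1}-(1+qz)^{r+1}}{(1-q)z}. \]

For \eqref{det}, let $a=a_{n-1}$, so that $\alpha_i=a-a_{n-i}$. Multiply $M$ by the column vector
$(\mu_{j-a})_{0\le j<n}$. Row $0$ gives $(1-q)^{n-1}\beta_w$ by \eqref{main2}. Row $i\ge1$ gives $0$, by
the equation \eqref{mom} of index $n-i$. Reorder the columns as $\pi(0),\dots,\pi(n-1)$, where
$\pi(0)=a$ and $\pi(i)=a+p_{n-i}$. The submatrix with rows and columns $1,\dots,n-1$ is then
unitriangular. Since $\mu_0=1$, Cramer's rule gives
\[ \operatorname{sgn}(\pi)\det M=(1-q)^{n-1}\beta_w. \]
A pair $(0,i)$ is an inversion of $\pi$ exactly when $w_i=\A$. A pair $(i,i')$ with $1\le i<i'$ is an
inversion exactly when $w_i=\D$. So $\pi$ has $a+\sum_{i\in S}(n-1-i)$ inversions, and this number has
the parity of $n-1+\sum_{i\in S}(n-i)$.
\end{proof}

For example, $w=\D\A\A$ gives $\mu_{-1}=-q$, $\mu_{-2}=q^2$ and $\mu_1=-3+3q-q^2$. Then
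\[ 4\mu_{-2}+6[2]_q\mu_{-1}+4[3]_q\mu_0+[4]_q\mu_1=(1-q)^3(1+q+q^2), \]
which accounts for the permutations $2134$, $3124$ and $4123$.

\begin{rem}
The polynomials $(1+qz)^k(1+z)^{r-k}$, $0\le k\le r$, are linearly independent over $\mathbb Q(q)$. So
the moments are the only sequence for which \eqref{main1} holds.
\end{rem}

\section{Alternating sequences and partial theta sums}\label{sec5}

Suppose that the letters $x_u,x_{u+1},\dots$ alternate. Then there is an integer $\delta$ such that,
for $r\ge u$, the difference $d_r-a_r$ is $\delta+1$ if $x_r=\D$ and $\delta$ if $x_r=\A$. Both
$|\delta|$ and $|\delta+1|$ are at most $u$. For $r\ge0$ with $r\equiv g\pmod2$, define the following
polynomial in $p$:
\[ \tau_r(p,g)=(-1)^{(g+r)/2}\left(\binom{p+(r-g)/2}r+\binom{p+(r-g)/2-1}r\right). \]
With congruences taken modulo 2, put
\begin{align*}
P(p)&=\sum_{0\le r<u,\ r\equiv\delta+1}\tau_r(p,\delta+1)\,L\big(z^{(\delta+1-r)/2}(1+z)^r\big),\\
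Q(p)&=\sum_{0\le r<u,\ r\equiv\delta}\tau_r(p,\delta)\,L\big((qz)^{(\delta-r)/2}(1+qz)^r\big).
\end{align*}
These are polynomials in $p$ with coefficients in $\mathbb Q[q,q^{-1}]$.

\begin{prop}\label{alt}
For every $p\in\mathbb Z$,
\begin{equation}\label{refl}
\mu_p+\mu_{\delta+1-p}=(-1)^pP(p),\qquad q^p\mu_p+q^{\delta-p}\mu_{\delta-p}=(-1)^pQ(p).
\end{equation}
Consequently, with the convention $\sum_{i=1}^p=-\sum_{i=p+1}^0$ for $p<0$,
\begin{equation}\label{theta}
\mu_p=q^{p(p-\delta-1)}\Big(1+\sum_{i=1}^p(-1)^i
\big(P(i)+q^{i-\delta-1}Q(i-1)\big)q^{-i(i-\delta-1)}\Big).
\end{equation}
\end{prop}

\begin{proof}
For all integers $p$ and $g$ we have
\begin{equation}\label{cheb}
z^p+z^{g-p}=(-1)^p\sum_{r\ge0,\ r\equiv g}\tau_r(p,g)\,z^{(g-r)/2}(1+z)^r.
\end{equation}
Indeed, for $2p\ge g$ the terms with $r>2p-g$ vanish, and \eqref{cheb} is the classical Chebyshev
expansion of $\xi^{2p-g}+\xi^{g-2p}$ in powers of $\xi+\xi^{-1}$, with $\xi^2=z$. Both sides are
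invariant under $p\mapsto g-p$, which covers the other values of $p$.

Take $g=\delta+1$ and apply $L$. For $r\ge u$ with $r\equiv\delta+1$, we have $x_r=\D$ and
$(g-r)/2=-a_r$, so the $r$th term vanishes by \eqref{Lzero}. This gives the first relation in
\eqref{refl}. The second is obtained in the same way, with $g=\delta$ and $qz$ in place of $z$.
Eliminating $\mu_{\delta+1-p}$ between the first relation at $p$ and the second at $p-1$ gives
\begin{equation}\label{step}
\mu_p=q^{2p-\delta-2}\mu_{p-1}+(-1)^p\big(P(p)+q^{p-\delta-1}Q(p-1)\big).
\end{equation}
The solution with $\mu_0=1$ is \eqref{theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We take $u=1$ and use $\Theta_p=q^{2p-1}\Theta_{p-1}+2(-1)^p$. If $x=(\A,\D,\A,\dots)$, then $\delta=-1$,
$P=2$ and $Q=0$. By induction on $p\ge0$, \eqref{refl} gives
\[ \mu_p=\Theta_p,\qquad\mu_{-p-1}=-q^{2p+1}\Theta_p. \]
If $x=(\D,\A,\D,\dots)$, then $\delta=0$, $P=0$ and $Q=2$, and in the same way
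\[ \mu_{-p}=q^p\Theta_p,\qquad\mu_{p+1}=-q^p\Theta_p. \]
Now apply \eqref{main1} to the first sequence with $r=2n$, and to the second with $r=2n+1$. In both
cases $a_r=n$.
\end{proof}

\begin{rem}
Since $\beta_w=\beta_{\A w,0}$, the case $k=0$ of \eqref{main1} contains the formulas of \cite{JV}. The
second sequence with $r=2n$ gives \eqref{JV4}. The first sequence with $r=2n+1$ gives
\[ (1-q)^{2n+1}E_{2n+1}(q)=\sum_{p=0}^n\tbinom{2n+1}{n-p}(1-q^{2p+1})\Theta_p, \]
which becomes \eqref{JV3} after a summation by parts. Proposition \ref{alt} also gives closed formulas
for classes that are not alternating. For instance, $x=(\D,\D,\A,\D,\A,\dots)$ has $\delta=1$, $P=2$
and $Q(p)=(1-2p)(1-q)$.
\end{rem}

\section{Growth of the moments}\label{sec6}

Write $\nu_r=\mu_{p_r}$. A \emph{block} of a sequence of letters is a maximal interval $[b,e]$ of
indices on which it is constant.

\begin{lem}\label{sym}
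Exchanging the letters $\A$ and $\D$ in $x$ does not change $\|\nu_r\|$.
\end{lem}

\begin{proof}
The substitution $z\mapsto1/(qz)$ sends $z^{-d_r}(1+z)^r$ to $q^{-a_r}z^{-a_r}(1+qz)^r$, and
$z^{-d_r}(1+qz)^r$ to $q^{d_r}z^{-a_r}(1+z)^r$. So $f\mapsto L\big(f(1/(qz))\big)$ satisfies
\eqref{Lzero} for the exchanged sequence. Its moments are therefore $q^{-p}\mu_{-p}$.
\end{proof}

\begin{lem}\label{lead}
Suppose that $x_r=\A$. The leading coefficient of $\beta_{x_r\cdots x_1,0}$ is
$\prod\binom{e-1}{b-1}$, where $[b,e]$ runs over the blocks of $(x_1,\dots,x_r)$. Up to sign, $\nu_r$ has
the same leading coefficient.
\end{lem}

\begin{proof}
Read the code backwards, as $\gamma_i=c_{r+1-i}$ for $0\le i\le r$. The conditions are that
$0\le\gamma_i\le i$, that $\gamma_r=0$, and that $\gamma_i>\gamma_{i-1}$ exactly when $x_i=\D$. By
\eqref{code}, a block $[b,e]$ of letters $\D$ contributes $\gamma_e-\gamma_{b-1}-(e-b+1)$ to the
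statistic. This is at most $b-1$. Equality holds in all these blocks exactly when $\gamma_e=e$ at the
end of each block of $\D$'s and $\gamma_e=0$ at the end of each block of $\A$'s.

It remains to choose $\gamma_b,\dots,\gamma_{e-1}$ in each block. For a block of $\D$'s this is a
strictly increasing sequence in $[1,e-1]$. For a block of $\A$'s it is a weakly decreasing sequence in
$[0,b-1]$. The bounds $\gamma_i\le i$ then hold automatically, and in both cases there are
$\binom{e-1}{b-1}$ choices. This proves the first claim. It also shows that the degree is the sum of
$b-1$ over the blocks of $\D$'s.

For $i\ge0$, let $N_i=(1-q)^i\beta_{x_i\cdots x_1,0}=\sum_j\binom ij\mu_{j-a_i}$. It is zero if
$x_i=\D$, and by the above the nonzero $N_i$ have strictly increasing degrees. Moreover $N_i-\nu_i$ is
an integer combination of $\nu_0,\dots,\nu_{i-1}$. By induction, $\nu_r-N_r$ is an integer combination
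of $N_0,\dots,N_{r-1}$. So $\nu_r$ and $N_r$ have the same leading term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
First suppose that $x_{r+2}=x_r$ for large $r$. If $x$ is eventually alternating, \eqref{theta} gives a
polynomial bound. Otherwise $x$ is eventually constant, and by Lemma \ref{sym} we may assume that
$x_r=\D$ for $r\ge u$. Put $a=a_u$. Expanding $z^j=((1+z)-1)^j$ and using \eqref{Lzero}, we get
\[ \mu_{j-a}=\sum_{r<u}(-1)^{j-r}\tbinom jr L\big(z^{-a}(1+z)^r\big), \]
which again gives a polynomial bound.

From now on, suppose that $x$ is neither eventually constant nor eventually alternating. Then all its
blocks are finite, and infinitely many have length at least 2. Let $[b_1,e_1],[b_2,e_2],\dots$ be those
of length at least 2 that do not contain the index 1, in increasing order. Since $2\le b_i<e_i$,
\begin{equation}\label{factor}
\tbinom{e_i-1}{b_i-1}\ge e_i-1\ge i.
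\end{equation}
If $x$ is eventually periodic, then $e_i=O(i)$. Lemma \ref{lead}, applied to $(x_1,\dots,x_r,\A)$, then
shows that the leading coefficient of $\beta_{x_r\cdots x_1}$ is at least
$\prod_{e_i<r}i\ge\lfloor\varepsilon r\rfloor!$. This proves the last statement of the theorem.

We now drop periodicity. Assume that $\|\nu_r\|\le Cr^K$ for all $r\ge1$, where $C$ and $K$ are positive
integers. We derive a contradiction in three steps.

\smallskip
\emph{Step 1: $x$ has very long alternating stretches.} One of $x_{e_l}$ and $x_{e_l+1}$ is $\A$, so
Lemma \ref{lead} gives
\begin{equation}\label{prod}
\prod_{i\le l}\tbinom{e_i-1}{b_i-1}\le C(e_l+1)^K\qquad(l\ge1).
\end{equation}
If $e_l-b_l$ and $b_l-1$ both exceed $K$, the last factor is at least $\binom{e_l-1}{K+1}$, which is
impossible for large $l$. As $b_l\to\infty$, we get $e_l-b_l\le K$ for large $l$. If the ratios
$e_{l+1}/e_l$ were bounded, then by \eqref{factor} the last $K+1$ factors would have a product at least
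a positive constant times $e_l^{K+1}$. This also contradicts \eqref{prod}.

So $b_{l+1}/e_l$ is unbounded. Put $u=e_l$ and $b=b_{l+1}$, and let $l$ run along a subsequence on which
$u=o(b)$. The letters $x_u,\dots,x_b$ alternate, and $x_{b+1}=x_b$. By Lemma \ref{sym}, after passing to
a further subsequence, we may assume that $x_b=x_{b+1}=\D$.

\smallskip
\emph{Step 2: the repeated letter changes one moment by an exponentially large amount.} Let $x'$ agree
with $x$ up to the index $b$ and go on alternating, so that $x'_{b+1}=\A$ and $x'_{b+2}=\D$. Let $L'$
and $\mu'$ be its linear form and its moments. Then $\mu'_j=\mu_j$ for $-a_b\le j\le d_b$. Put
\[ p=d_b+1,\qquad f=z^{-a_b}(1+z)^{b+1},\qquad w=x_b\cdots x_1. \]
By \eqref{Lzero}, $L(f)=0$ and $L'(f+z^{-1}f)=0$. The exponents of $f$ lie in $[-a_b,p]$, and the
coefficient of $z^p$ is 1. Using \eqref{main1} for $x'$, we obtain
\[ \mu_p-\mu'_p=-L'(f)=L'(z^{-1}f)=(1-q)^{b+1}\beta_{\A w,0}(q)=(1-q)^{b+1}\beta_w(q). \]
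To bound the constant term, build reversed codes from $\gamma_0=0$ as follows. If $x_i=\D$, put
$\gamma_i=\gamma_{i-1}+1$. If $x_i=\A$ and $i\le u$, put $\gamma_i=0$. If $x_i=\A$ and $u<i\le b$, choose
$\gamma_i\in\{0,1\}$ freely; this is allowed because $x_{i-1}=\D$ forces $\gamma_{i-1}\ge1$. All these
codes have descent word $w$ and no occurrence of 31-2. Hence
\begin{equation}\label{jump}
\|\mu_p-\mu'_p\|\ge\beta_w(0)\ge2^{\lfloor(b-u)/2\rfloor}.
\end{equation}

\smallskip
\emph{Step 3: both moments are subexponential.} We have $\|\mu_p\|=\|\nu_{b+1}\|\le C(b+1)^K$. To bound
$\mu'_p$, apply \eqref{step} to $x'$, noting that $\mu'_{p-1}=\nu_b$. Each of $P$ and $Q$ has at most
$u$ terms, and involves only moments with index in $[-u,u]$. For large $l$, this interval lies in
$[-a_b,d_b]$, since $a_b$ and $d_b$ are at least $\lfloor(b-u)/2\rfloor$. So each value of $L'$ that occurs
has norm at most $2^uCb^K$. Also, for large $l$, the binomial coefficients in $P(p)$ and $Q(p-1)$ have
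upper argument in $[0,2b]$ and lower argument less than $u$. Therefore
\[ \|\mu'_p\|\le Cb^K\Big(1+4u\,2^u\tbinom{2b}u\Big)=e^{o(b)}, \]
because $u=o(b)$. These two bounds contradict \eqref{jump}.
\end{proof}

\section{Log-concavity}\label{sec7}

We encode codes as integer flows, in such a way that 31-2 measures the flow between two extra vertices.
The Lorentzian argument is then the one used for Kostant partition functions in \cite{HMMS,KMS} and for
contingency tables in \cite{BLP}. In \cite{GHMY}, log-concavity of Kostant partition functions was
applied to generalized Entringer numbers, as functions of their indices.

\begin{proof}[Proof of Theorem \ref{th5}]
Since $\beta_w=\beta_{\A w,0}$, it suffices to treat $\beta_{w,k}$. Let $w$ have length $n-1$, and let
$h_N$ be the complete homogeneous symmetric polynomial of degree $N$. By (L1) and (L2), the polynomial
\[ \Phi=\prod_{i=1}^nh_{n-i}(z_{i-1},z_i)\prod_{w_i=\D}h_n(z_i,X)\prod_{w_i=\A}h_n(z_i,Y) \]
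is denormalized Lorentzian. It does not involve $z_n$. To expand it, we choose terms
$z_{i-1}^{c_i}z_i^{n-i-c_i}$ in the first product, $z_i^{g_i}X^{n-g_i}$ in the second, and
$z_i^{n-g_i}Y^{g_i}$ in the third. Here $(c_i)$ is an arbitrary code and $0\le g_i\le n$. Let
$\Psi(X,Y)$ be the coefficient in $\Phi$ of
\[ z_0^k\prod_{w_i=\D}z_i^{\,n-i-1}\prod_{w_i=\A}z_i^{\,2n-i}. \]
A choice of terms contributes to $\Psi$ if and only if
\[ c_1=k,\qquad g_i=c_i-c_{i+1}-1\ \text{ when }w_i=\D,\qquad g_i=c_{i+1}-c_i\ \text{ when }w_i=\A. \]
For a given code, these equations have a solution with $0\le g_i\le n$ exactly when the corresponding
permutation $\sigma$ has descent word $w$ and first entry $k+1$. The solution is then unique. By
\eqref{code}, the exponent of $X$ is $nd-\pat(\sigma)$, where $d$ is the number of letters $\D$ in $w$.

As $\Psi$ is homogeneous, its coefficients are those of $\beta_{w,k}$, padded with zeros. By (L3),
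$\Psi$ is denormalized Lorentzian, and we conclude with (L1).
\end{proof}

The inequalities need not be strict, since $\beta_{\D\A^{m-1}}(q)=[m]_q$.

\section{A second determinant}\label{sec8}

Formula \eqref{det} has a denominator that vanishes at $q=1$. The next one has none. It is a weighted
form of the approach to MacMahon's determinant through codes, due to Gessel and Viennot \cite{GV}.

\begin{prop}
Let $w$ have length $n-1$ and descent set $S=\{s_1<\dots<s_l\}$, and put $s_0=0$, $s_{l+1}=n$. For
$0\le i\le n$, let $z_i=1$ if $i\in S\cup\{n\}$ and $z_i=q$ otherwise. Then
\[ q^l\beta_w(q)=\det\big(h_{n-s_{j+1}}(z_{s_i},z_{s_i+1},\dots,z_{s_{j+1}})\big)_{0\le i,j\le l}, \]
where the entries with $i>j+1$ are $0$.
\end{prop}

\begin{proof}
Give a code the weight $\prod_{i=1}^n(z_{i-1}/z_i)^{c_i}$. As $c_n=0$, this equals $q$ to the power
$\sum_{i\in S}(c_i-c_{i+1})$. So it is $q^{l+\pat(\sigma)}$ when $\sigma$ has descent set $S$.

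Let $T\subset S$. A code has all its descents in $T$ if and only if
$0\le c_{u+1}\le\dots\le c_v\le n-v$ for any two consecutive elements $u<v$ of $T\cup\{0,n\}$. These
conditions are independent. Since $z_v=1$, the total weight for the pair $u<v$ is
$h_{n-v}(z_u,\dots,z_v)$. Inclusion-exclusion over $T$ gives the expansion of the determinant, whose
subdiagonal entries are all 1.
\end{proof}

At $q=1$ the entries become $\binom{n-s_i}{s_{j+1}-s_i}$, which is MacMahon's formula.

\section{Final remarks}

By taking complements and reverses, our results apply also to the patterns 13-2, 2-13 and 2-31, one at
a time. They do not include the additional parameters of \cite{SZ,JK,Ki}. In particular, we have no
formula for the joint distribution of 31-2 and 2-31 on a general descent class.

\medskip

Summing $\beta_w(q)$ over the words with given numbers of each letter gives the $q$-Eulerian numbers of
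Williams \cite{Wi,Co}. Log-concavity is not preserved by sums, so Theorem \ref{th5} does not decide
whether these polynomials are log-concave. We leave this question open.

\end{document}
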